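# SELF-CONSISTENT METRICS AND THE EXACT WARD IDENTITY FOR QUANTUM RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct, without expanding in the coupling $h$, the Liouville functional integral of Polyakov, Takhtajan and Matone on the sphere with elliptic and parabolic points. Its regularization requires a background metric. We prove that exactly one background equals the expectation of the quantum metric. In this background the conformal Ward identity holds exactly, with weights $(1-q^2)/2h$. It fails in every other smooth background, and in particular in the Poincaré metric. These results hold for matter central charge $d<19$ with the interaction $e^\phi$, and for every $d<25$ with a smaller exponent. In this formulation the $d=1$ barrier obstructs background independence, but not the Ward identity.

---

**1.** In [1] Matone proposed, following Polyakov and Takhtajan [2], to base 2D gravity on the functional integral

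$$
\langle\Sigma\rangle=\int\mathcal D\phi\,e^{-S(\phi)/2\pi h},\qquad S(\phi)=\int\left(|\phi_z|^2+e^\phi\right)d^2z+\text{boundary terms}. \tag{1}
$$

Here $\Sigma$ is the Riemann sphere with distinct marked points $z_1,\dots,z_p\in\mathbb C$ of ramification indices $1/q_k$, and $h=12/(25-d)>0$. We allow all real $q_k\in[0,1)$ with $\sum(1-q_k)>2$. The points with $q_k=0$ are punctures, and we call the others elliptic. It is assumed in [1] that the normalized expectation of $T=(\phi_{zz}-\frac12\phi_z^2)/h$ obeys the Ward identity

$$
\langle T(z)\rangle=\sum_{k=1}^p\left(\frac{\Delta_k}{(z-z_k)^2}+\frac{\partial_{z_k}\log\langle\Sigma\rangle}{z-z_k}\right),\qquad \Delta_k=\frac{1-q_k^2}{2h}. \tag{2}
$$

At tree level (2) is a theorem on accessory parameters [3]. For punctures it is also known at one loop [2]. On compact surfaces Takhtajan and Teo [4] proved its pairing with harmonic Beltrami differentials to all orders of a formal series, and left open a definition at finite $h$. Takhtajan [5] suggested that (1) should remain meaningful for $d\ge1$. Menotti and collaborators [6] objected that $e^\phi$ has weight $1-h/2$ in this scheme, which spoils local conformal invariance.

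The probabilistic construction of David, Kupiainen, Rhodes and Vargas [7] is non-perturbative and admits punctures [8]. Its Ward identities were proved, without punctures, in [9,10]. However, it uses an interaction of weight one, which exists only for $d\le1$.

Here we define (1) and prove (2) at finite $h$, on both sides of $d=1$ and with both kinds of marked points. The new step is to let the theory determine the metric in which it is regularized. Self-consistent backgrounds are a familiar idea in quantum gravity (see e.g. [11]). In the present case the condition turns out to be a convex minimization problem.

**2.** Put $\Omega=\mathbb C\setminus\{z_1,\dots,z_p\}$, $\mathbf z=(z_1,\dots,z_p)$ and

$$
Q=\sqrt{2/h},\qquad \Phi=Q\phi/2,\qquad \alpha_k=Q(1-q_k).
$$

Then $T=Q\Phi_{zz}-\Phi_z^2$ and $\Delta_k=\frac{\alpha_k}2(Q-\frac{\alpha_k}2)$. We treat any interaction $e^{\gamma\Phi}$ with

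$$
0<\gamma<2,\qquad 0\le\delta<1,\qquad\text{where }\ \delta=1-\frac\gamma2\Big(Q-\frac\gamma2\Big), \tag{3}
$$

and we set $s=(\sum\alpha_k-2Q)/\gamma>0$. The interaction $e^\phi$ has $\gamma=\sqrt{2h}$ and $\delta=h/2$, so it satisfies (3) exactly when $d<19$. For any $d<25$, all small $\gamma$ satisfy (3).

We use the following facts on multiplicative chaos [12,13]. Let $X$ be a Gaussian field with covariance $-\log|x-y|+O(1)$ on a bounded domain, and let $0<\gamma<2$. The Wick exponentials of its mollifications converge in probability to a measure $:\!e^{\gamma X}\!:d^2x$ with mean $d^2x$. The construction commutes with changes of variables, and the measure has no atoms. The mass of a fixed open set has all negative moments, bounded in terms of the $O(1)$ term.

Fix a smooth probability density $\nu$ with compact support in $\Omega$, such that $\ell=\nu*\log|\cdot|$ satisfies $\int\ell\nu=0$. This can be arranged by scaling and translation. Let $X$ be the centered Gaussian field with covariance $G$, and write

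$$
G(x,y)=-\log|x-y|+\ell(x)+\ell(y),\qquad
\Phi=c+X-\sum_k\alpha_k\log|x-z_k|+s\gamma\ell , \tag{4}
$$

where $c\in\mathbb R$. With boundary terms as in [5], the kinetic part of $S/2\pi h$ is formally

$$
\frac1{4\pi}\int|\nabla X|^2-s\gamma c+\sum_{j<k}\alpha_j\alpha_k\log|z_j-z_k| .
$$

To regularize the interaction in a metric $g|dx|^2$, one mollifies the scalar $\Phi-\frac Q2\log g$ at proper distance $\epsilon$. One then multiplies its exponential by $\epsilon^{\gamma^2/2}g\,d^2x$. The coordinate cutoff is $\epsilon g^{-1/2}$, so this gives a constant times $e^{\gamma c}M_g$, where

$$
M_g=g^\delta\rho\,:\!e^{\gamma X}\!:d^2x,\qquad \rho=e^{(s+1)\gamma^2\ell}\prod_k|x-z_k|^{-\gamma\alpha_k}. \tag{5}
$$

We take (5) as the definition for every *background*, meaning a measurable $g$ that is positive a.e. and has $\int g\,d^2x=1$.

It remains to specify the measure at the punctures. Take disjoint closed discs $D_k=\{|x-z_k|\le r\}$ that miss the support of $\nu$, and let $t_k(x)=\log_+(r/|x-z_k|)$. Let $b_k(t)$ be the average of $X$ on the circle of radius $re^{-t}$ about $z_k$, minus its average on $\partial D_k$. By (4), $\mathrm{Cov}(b_k(t),X(x))=\min(t,t_k(x))$. Hence

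$$
X=Y+\sum_kb_k(t_k),\qquad \mathrm{Cov}(Y(x),Y(y))=G(x,y)-\sum_k\min(t_k(x),t_k(y)), \tag{6}
$$

where the $b_k$ are standard Brownian motions, independent of each other and of $Y$.

At each puncture we replace the law of $b_k$ by a $\sigma$-finite measure $\mathcal W$ [14]. Its restriction to $\{\sup b<L\}$ has density $(L-b(t))1_{\{\max_{[0,t]}b<L\}}$ with respect to Wiener measure on $[0,t]$. This is the usual puncture operator $-\Phi e^{Q\Phi}$, implemented by a barrier as in [8]. We need two properties.

- **(W1)** For each $t$, $\mathcal W$ is the product of Wiener measure for $b|_{[0,t]}$ and of $\mathcal W$ for $b(t+\cdot)-b(t)$. This follows from the density by letting $L\to\infty$.
- **(W2)** By Williams' decomposition [14], $\mathcal W=\int_0^\infty P_L\,dL$. Under $P_L$ the path is Brownian until it hits $L$ at a time $\tau$. It then continues as $L-R(t-\tau)$, where $R$ is an independent three-dimensional Bessel process started at $0$. In particular, almost every path has $b(t)\le-t^{1/3}$ for large $t$.

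Let $\mathbf E$ denote integration over $(Y,b)$. Write $|M|$ for the total mass of $M$, and $\hat M=M/|M|$. The integral over $c$ is proportional to $|M_g|^{-s}$, so for observables $F$ independent of $c$ we define

$$
Z_g(\mathbf z)=\prod_{j<k}|z_j-z_k|^{-\alpha_j\alpha_k}\;\mathbf E\,|M_g|^{-s},\qquad
\langle F\rangle_g=\frac{\mathbf E\big[F\,|M_g|^{-s}\big]}{\mathbf E\,|M_g|^{-s}}. \tag{7}
$$

By (W1) these do not depend on $r$. Changing $\nu$ to $\nu'$ replaces $X$ by $X-\int Y\nu'$. The Cameron–Martin formula for the resulting factor $\exp(s\gamma\int Y\nu')$ shows that (7) is again unchanged.

When $Z_g<\infty$ we put

$$
m_g=\langle\hat M_g\rangle_g,\qquad m^{(2)}_g=\langle\hat M_g\otimes\hat M_g\rangle_g,\qquad
\langle T\rangle_g=\lim_{\epsilon\to0}\big\langle Q\partial^2\Phi_\epsilon-(\partial\Phi_\epsilon)^2\big\rangle_g . \tag{8}
$$

Here $\Phi_\epsilon=\eta_\epsilon*\Phi$ for a smooth, compactly supported radial mollifier $\eta$. We will see that the limit exists as a distribution on $\Omega$. The probability measure $m_g$ is the normalized expectation of the quantum area element. It is absolutely continuous, and we identify it with its density.

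We will prove the following three statements.

**(A)** *Let $\delta>0$. There is exactly one background $g_*$ with $Z_{g_*}<\infty$ and $m_{g_*}=g_*$. Every background $g$ satisfies*

$$
\log Z_g-\log Z_{g_*}\ \ge\ s\min(\delta,1-\delta)\int\big(\sqrt g-\sqrt{g_*}\,\big)^2d^2x . \tag{9}
$$

**(B)** *Define $\langle\Sigma\rangle=Z_{g_*}=\min_gZ_g$, with $g_*$ arbitrary if $\delta=0$. Then $\langle\Sigma\rangle$ is a finite, positive, differentiable function of $\mathbf z$, and $\langle T\rangle_{g_*}$ is given by (2). For every Möbius map $f$ that keeps the marked points finite,*

$$
\langle\Sigma\rangle(f\mathbf z)=\prod_k|f'(z_k)|^{-2\Delta_k}\,\langle\Sigma\rangle(\mathbf z). \tag{10}
$$

**(C)** *Let $\delta>0$, and let $g$ be a background that is smooth and positive on $\Omega$, with $Z_g<\infty$. Then*

$$
\bar\partial\langle T\rangle_g=-\pi s\delta\;g\,\partial(m_g/g). \tag{11}
$$

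*Thus $\langle T\rangle_g$ is holomorphic only if $g=g_*$. For the Poincaré metric, $Z_g$ is finite and $\langle T\rangle_g$ is not holomorphic.*

**3.** We begin with two estimates. For $0\le w\in L^{1/\delta}(\mathbb C)$, let $M[w]$ be the measure (5) with $w$ in place of $g^\delta$. If $\delta=0$ the space is $L^\infty$. By (6),

$$
M[w]=w\,\exp\Big(\gamma\sum_k\big(b_k(t_k)-q_kQt_k\big)\Big)N, \tag{12}
$$

where the measure $N$ depends only on $Y$. Since $\gamma Q-\gamma^2/2=2(1-\delta)$, the mean density of $N$ is comparable to $g_0^{1-\delta}$. Here $g_0=(1+|x|^2)^{-2}\prod_ke^{2t_k}$ is a metric with cylindrical ends.

The annuli $\{j<t_k\le j+1\}$ and the complement of the discs have bounded $g_0$-area. Hölder's inequality on each of them gives

$$
E_Y|M[w]|\le C\Lambda(b)\|w\|_{1/\delta},\qquad
\Lambda(b)=1+\sum_k\sum_{j\ge0}\max_{j\le t\le j+1}e^{\gamma(b_k(t)-q_kQt)}. \tag{13}
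$$

The sum is finite a.e., by the linear drift at elliptic points and by (W2) at punctures. So $|M[w]|<\infty$ a.e., and $Z_g>0$. Moreover, if $w_i\to w$ in norm, then $M[w_i]\to M[w]$ in total variation a.e. along any subsequence with $\sum\|w_i-w\|_{1/\delta}<\infty$.

Next rescale the annulus $\{t<t_k\le t+1\}$ to unit size. The covariance of $Y$ on it becomes $-\log|x-y|+O(1)$, uniformly in $t$. Therefore

$$
\sup_{t\ge0}E_Y\Big(\int_{t<t_k\le t+1}g_0^\delta\,dN\Big)^{-a}<\infty\qquad\text{for every }a>0. \tag{14}
$$

Let $g_P$ be the Poincaré metric, rescaled to unit area. It is smooth and positive on $\Omega$, and near $z_k$ it satisfies [15]

$$
g_P\asymp g_0\,e^{-2q_kt_k}\quad(q_k>0),\qquad g_P\asymp g_0\,(1+t_k)^{-2}\quad(q_k=0). \tag{15}
$$

We show that $Z_{g_P}<\infty$. Apply (W2) at each of the $n$ punctures. Let $M_0$ be the mass of a fixed disc outside the $D_k$, and let $M_k$ be the mass of $\{\tau_k<t_k\le\tau_k+1\}$. For $0<a<1/4$ with $na<s$,

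$$
|M_{g_P}|^{-s}\le M_0^{-(s-na)}\prod_{q_k=0}M_k^{-a}.
$$

By (14), (15) and Hölder's inequality, the $Y$-expectation of the right side is at most

$$
C\prod_{q_k=0}e^{-a\gamma L_k}(2+\tau_k)^{2a}\,e^{a\gamma\max_{[0,1]}R_k}.
$$

The law of $\tau_k/L_k^2$ does not depend on $L_k$ and has all moments of order below $1/2$. So the mean of this bound is at most $C\prod(1+L_k)e^{-a\gamma L_k}$, which is integrable in the $L_k$.

We can now prove (A). The functional $I(w)=\mathbf E|M[w]|^{-s}$ is convex. By (13) and Fatou's lemma it is lower semicontinuous in norm, hence also weakly. Since $L^{1/\delta}$ is reflexive, $I$ attains its minimum on $\{w\ge0,\ \|w\|_{1/\delta}\le1\}$. The minimum is finite and positive. By homogeneity a minimizer $w$ has norm one, and we set $g_*=w^{1/\delta}$.

For $0\le u\in L^{1/\delta}$, minimality gives $I(w+\varepsilon u)\ge\|w+\varepsilon u\|_{1/\delta}^{-s}I(w)$. Take the right derivative at $\varepsilon=0$, using monotone convergence on the left. This yields

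$$
\big\langle\,|M[u]|\,/\,|M[w]|\,\big\rangle_{g_*}\le\int u\,g_*^{1-\delta}\,d^2x. \tag{16}
$$

The left side is positive whenever $u\ne0$, so $g_*>0$ a.e. The choice $u=w1_A$ gives $m_{g_*}(A)\le\int_Ag_*$ for every Borel set $A$. Both sides are probability measures, so $m_{g_*}=g_*$.

Conversely, let $g_*$ be any background with $Z_{g_*}<\infty$ and $m_{g_*}=g_*$. Jensen's inequality gives

$$
\frac{Z_g}{Z_{g_*}}=\Big\langle\Big(\int(g/g_*)^\delta\,d\hat M_{g_*}\Big)^{-s}\Big\rangle_{g_*}\ge\Big(\int g^\delta g_*^{1-\delta}\,d^2x\Big)^{-s}.
$$

For $a,b\ge0$, the weighted arithmetic–geometric mean inequality gives

$$
\delta a+(1-\delta)b-\min(\delta,1-\delta)(\sqrt a-\sqrt b)^2\ge a^\delta b^{1-\delta}.
$$

Together with $-\log x\ge1-x$, these prove (9). Uniqueness follows from (9), so (A) is proved.

**4.** We now compute the stress tensor in any background with $Z_g<\infty$. For a smooth vector field $v(x)\partial_x$ on the sphere, put

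$$
v[x,y]=\frac{v(x)-v(y)}{x-y},\qquad K_v(x,y)=v[x,y]-\tfrac12\big(\partial v(x)+\partial v(y)\big).
$$

The kernel $K_v$ is invariant under Möbius changes of coordinate, and is therefore bounded. It vanishes for $v=1,x,x^2$. Define

$$
\mathcal T_g(v)=-\frac12\sum_{j<k}\alpha_j\alpha_kK_v(z_j,z_k)+\frac{s\gamma}2\sum_k\alpha_k\int K_v(x,z_k)\,dm_g-\frac{s(s+1)\gamma^2}4\iint K_v\,dm_g^{(2)}. \tag{17}
$$

The diagonal is $m_g^{(2)}$-null, because the chaos has no atoms. Thus $\mathcal T_g(v)$ is well defined, complex linear in $v$, and bounded uniformly in $g$.

If $v$ is Lipschitz on $\mathbb C$, we may expand (17) using $\sum\alpha_k=2Q+s\gamma$:

$$
\begin{aligned}
\mathcal T_g(v)={}&\sum_k\Delta_k\,\partial v(z_k)-\frac12\sum_{j<k}\alpha_j\alpha_k\,v[z_j,z_k]-s(1-\delta)\int\partial v\,dm_g\\
&+\frac{s\gamma}2\sum_k\alpha_k\int v[x,z_k]\,dm_g-\frac{s(s+1)\gamma^2}4\iint v[x,y]\,dm^{(2)}_g .
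\end{aligned}\tag{18}
$$

We claim that for $\psi\in C_c^\infty(\Omega)$,

$$
-\frac1\pi\int\psi\,\langle T\rangle_g\,d^2z=\mathcal T_g(v),\qquad v(x)=-\frac1\pi\int\frac{\psi(z)}{z-x}\,d^2z. \tag{19}
$$

This $v$ is Lipschitz, is smooth as a vector field on the sphere, and satisfies $\bar\partial v=\psi$.

Let $J\in C_c^\infty(\Omega)$ be real with $\int J=0$, and shrink the discs so that they miss its support. The potential $U=-J*\log|\cdot|$ is bounded. Put $B=\sum\alpha_kU(z_k)$. The Cameron–Martin formula for $Y$ gives

$$
\big\langle e^{\Phi(J)}\big\rangle_g=e^{\frac12\int JU+B}\,\Big\langle\Big(\int e^{\gamma U}d\hat M_g\Big)^{-s}\Big\rangle_g ,
$$

since the terms containing $\ell$ cancel. Expanding to second order in $J$, we get

$$
\begin{aligned}
\langle\Phi(J)\rangle_g&=B-s\gamma\,m_g(U),\\
\langle\Phi(J)^2\rangle_g&=\int JU+B^2-2s\gamma B\,m_g(U)-s\gamma^2m_g(U^2)+s(s+1)\gamma^2m^{(2)}_g(U\otimes U).
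\end{aligned}\tag{20}
$$

These identities extend to complex $J$ by linearity and polarization.

For $\Phi(J)=\partial\Phi_\epsilon(z)$, the potential $U_z(x)$ is the mollification of $-1/(2(z-x))$, and $\int JU_z=0$ by rotation symmetry. For $\partial^2\Phi_\epsilon(z)$ the potential is $\partial_zU_z$. By the definition of $v$ and partial fractions,

$$
-\frac1\pi\int\psi\,\partial_zU_z(x)\,d^2z=\tfrac12(\eta_\epsilon*\partial v)(x),
$$

$$
-\frac1\pi\int\psi\,U_z(x)U_z(y)\,d^2z=\tfrac14\big((\eta_\epsilon\otimes\eta_\epsilon)*v[\cdot,\cdot]\big)(x,y).
$$

The double mollification is uniformly bounded. It tends to $v[x,y]$ if $x\ne y$. It tends to $\partial v(x)$ if $x=y$, because the term containing $\bar\partial v$ has zero angular average. Substitute these formulas in (20) and use dominated convergence. The result is (18), which proves (19).

**5.** The same functional describes the action of diffeomorphisms. For $\delta=0$ and no punctures, this point of view is that of [10].

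Let $v$ be a smooth vector field on the sphere that is constant near each $z_k$, and let $f_\lambda$ be its flow. Denote by $f_{\lambda*}g$ the density of the image of the measure $g\,d^2x$. We will show that for $|\lambda|\le\lambda_0$, $Z_{f_{\lambda*}g}(f_\lambda\mathbf z)$ is finite if and only if $Z_g(\mathbf z)$ is, and that in this case

$$
\big|\log Z_{f_{\lambda*}g}(f_\lambda\mathbf z)-\log Z_g(\mathbf z)-2\lambda\,\mathrm{Re}\,\mathcal T_g(v)\big|\le C\lambda^2. \tag{21}
$$

The constants $C$ and $\lambda_0$ *do not depend on $g$*. They are also uniform for $v$ in a bounded subset of a finite-dimensional space of such fields.

Choose $r$ and $\lambda_0$ so that $f_\lambda$ translates each $D_k$ and keeps it off the support of $\nu$. Pull back by $f_\lambda$ the construction of section 2 for $(f_\lambda\mathbf z,f_{\lambda*}g)$. The measure of $b$ does not change, and (5) becomes

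$$
M_\lambda=u\,\omega_\lambda:\!e^{\gamma Y_\lambda}\!:d^2x,\qquad u=g^\delta\prod_ke^{\gamma b_k(t_k)-\gamma^2t_k/2},\qquad \omega_\lambda=(\det Df_\lambda)^{1-\delta}\,\rho_\lambda\circ f_\lambda .
$$

Here $\rho_\lambda$ is the function $\rho$ of the points $f_\lambda\mathbf z$, and $Y_\lambda$ has covariance

$$
C_\lambda(x,y)=G(f_\lambda x,f_\lambda y)-\sum_k\min(t_k(x),t_k(y)).
$$

The function $\beta=2v\,\partial\ell-\frac12\partial v$ is smooth on the whole sphere. Direct differentiation gives

$$
\begin{aligned}
\partial_\lambda C_\lambda(x,y)&=\mathrm{Re}\big[\beta(f_\lambda x)+\beta(f_\lambda y)-K_v(f_\lambda x,f_\lambda y)\big],\\
\partial_\lambda\log\omega_\lambda(x)&=\mathrm{Re}\Big[(s+1)\gamma^2\beta(f_\lambda x)-\gamma\sum_k\alpha_kK_v(f_\lambda x,f_\lambda z_k)\Big].
\end{aligned}\tag{22}
$$

These functions and their $\lambda$-derivatives are bounded. Indeed, in a Möbius chart they are polynomials in smooth functions and difference quotients of smooth functions.

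Fix $b$. Let $\Psi(x)=(x+\varepsilon)^{-s}$ with $\varepsilon>0$, and put $F(\lambda)=E_Y\Psi(|M_\lambda|)$. For the moment, truncate $u$ to a bounded function with compact support in $\Omega$. Also mollify $Y_\lambda$ with a kernel independent of $\lambda$, which preserves the bounds on (22). Kahane's Gaussian interpolation formula [12] gives

$$
F'(\lambda)=E_Y\Big[\Psi'(|M_\lambda|)\int\partial_\lambda\log\omega_\lambda\,dM_\lambda+\frac{\gamma^2}2\Psi''(|M_\lambda|)\iint\partial_\lambda C_\lambda\,dM_\lambda dM_\lambda\Big]. \tag{23}
$$

A second application expresses $F''$ as a finite sum of terms $E_Y[\Psi^{(j)}(|M_\lambda|)\int a\,dM_\lambda^{\otimes j}]$, with $j\le4$ and bounded kernels $a$. Since $|x^j\Psi^{(j)}(x)|\le C\Psi(x)$, we obtain $|F'|+|F''|\le CF$. Therefore

$$
e^{-C|\lambda|}F(0)\le F(\lambda)\le e^{C|\lambda|}F(0),\qquad |F(\lambda)-F(0)-\lambda F'(0)|\le C\lambda^2F(0). \tag{24}
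$$

The constant is independent of $u$, of $\varepsilon$ and of the mollifier.

We now pass to the limit in (24), with $F'(0)$ given by (23). First remove the mollifier. The chaos converges because $C_\lambda=-\log|x-y|+O(1)$ on compact subsets of $\Omega$. The double integral converges because its kernels are uniformly bounded and converge locally uniformly off the diagonal, and the limiting measure has no atoms. The expectations converge because their integrands are bounded.

Next remove the truncation, using the finiteness of the total mass. Finally integrate over $b$ and let $\varepsilon\downarrow0$. The first part of (24) gives the claim about finiteness. When $Z_g<\infty$, the integrated ratio $F'(0)/F(0)$ becomes

$$
-s\,m_g\big(\partial_\lambda\log\omega_\lambda|_{0}\big)+\tfrac12s(s+1)\gamma^2\,m_g^{(2)}\big(\partial_\lambda C_\lambda|_0\big).
$$

The terms containing $\beta$ cancel. Adding the logarithmic derivative of the prefactor in (7) gives $2\,\mathrm{Re}\,\mathcal T_g(v)$. This proves (21).

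**6.** We can now prove (B). Let $W(\mathbf z)=\log\min_gZ_g(\mathbf z)$, which is finite by section 3.

Suppose first that $v$ vanishes near the marked points. Then $f_{\lambda*}g_*$ is a competitor in the same minimization problem as $g_*$. Applying (21) to $v$ and to $iv$ gives $\mathcal T_{g_*}(v)=0$.

Next choose $v_k\in C_c^\infty(\mathbb C)$ equal to $1$ near $z_k$ and to $0$ near the other marked points. For small $\zeta\in\mathbb C^p$, let $f^\zeta$ be the time-one flow of $\sum\zeta_kv_k$, so that $f^\zeta\mathbf z=\mathbf z+\zeta$. Let $g_\zeta$ be the background whose image under $f^\zeta$ is the minimizer at $\mathbf z+\zeta$. If $\delta=0$, take $g_\zeta=g_*$. Minimality and (21) give

$$
2\,\mathrm{Re}\sum_k\zeta_k\mathcal T_{g_\zeta}(v_k)-C|\zeta|^2\ \le\ W(\mathbf z+\zeta)-W(\mathbf z)\ \le\ 2\,\mathrm{Re}\sum_k\zeta_k\mathcal T_{g_*}(v_k)+C|\zeta|^2. \tag{25}
$$

They also give $0\le\log Z_{g_\zeta}(\mathbf z)-W(\mathbf z)\le C|\zeta|$.

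For $\delta>0$, (9) now implies $g_\zeta\to g_*$ in $L^1$, hence $g_\zeta^\delta\to g_*^\delta$ in $L^{1/\delta}$. By (13), every sequence $\zeta\to0$ has a subsequence along which $M_{g_\zeta}\to M_{g_*}$ in total variation a.e. The partition functions converge too, so Scheffé's lemma gives $|M_{g_\zeta}|^{-s}\to|M_{g_*}|^{-s}$ in $L^1$. It follows that $m^{(2)}_{g_\zeta}\to m^{(2)}_{g_*}$ in total variation, and $\mathcal T_{g_\zeta}(v_k)\to\mathcal T_{g_*}(v_k)$. By (25), $W$ is differentiable and

$$
\partial_{z_k}W=\mathcal T_{g_*}(v_k).
$$

Now let $v$ be any smooth vector field on the sphere. Take $\theta\in C_c^\infty(\mathbb C)$ equal to $1$ near $0$, and put

$$
v^\epsilon=\sum_k\big(v-v(z_k)\big)\,\theta\big((x-z_k)/\epsilon\big).
$$

For small $\epsilon$, the field $v-v^\epsilon-\sum v(z_k)v_k$ vanishes near the marked points, so $\mathcal T_{g_*}$ annihilates it. The $v^\epsilon$ are uniformly Lipschitz, vanish at the marked points, and have shrinking supports. By (18) and dominated convergence, $\mathcal T_{g_*}(v^\epsilon)\to\sum\Delta_k\partial v(z_k)$. We arrive at the exact identity

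$$
\mathcal T_{g_*}(v)=\sum_k\big(\Delta_k\,\partial v(z_k)+v(z_k)\,\partial_{z_k}W\big). \tag{26}
$$

For the field $v$ in (19), this is precisely (2) integrated against $-\psi/\pi$. For $v=1,x,x^2$ the left side vanishes, and (26) is the infinitesimal form of (10). The Möbius maps that keep the marked points finite form a connected set, so (10) follows. This proves (B).

**7.** We turn to (C). Let $g$ be smooth and positive on $\Omega$, and let $v\in C_c^\infty(\Omega)$. Then

$$
f_{\lambda*}g/g=1-2\lambda\,\mathrm{Re}\big(g^{-1}\partial(gv)\big)+O(\lambda^2)
$$

uniformly. Insert this in $Z_{f_{\lambda*}g}/Z_g=\langle(\int(f_{\lambda*}g/g)^\delta d\hat M_g)^{-s}\rangle_g$, and compare with (21) for $v$ and $iv$. We find

$$
\mathcal T_g(v)=s\delta\int\frac{m_g}g\,\partial(gv)\,d^2x .
$$

By (19) with $\psi=\bar\partial v$, this is (11). It is a non-perturbative form of Zamolodchikov's trace formula for a perturbed conformal theory [16]. If the right side of (11) vanishes, the real function $m_g/g$ is constant. Then $m_g=g$, so $g=g_*$ by (A).

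It remains to show that $m_{g_P}\ne g_P$. We work near one marked point $z_k$ and write $q=q_k$, $b=b_k$, $M=M_{g_P}$.

Suppose first that $q>0$. Let $A_j=\{j<t_k\le j+1\}$, so that $\int_{A_j}g_P\asymp e^{-2qj}$. By (12) and (15), in $D_k$ we have

$$
M\asymp e^{\gamma b(t_k)-\kappa t_k}g_0^\delta N,\qquad \kappa=q(\gamma Q+2\delta)=q(2+\gamma^2/2).
$$

Since $\gamma<2$, we have $\gamma^2q<\kappa$. Hence $M^+=\int e^{\gamma^2qt_k}dM$ is finite a.e., as in (13). Apply the Cameron–Martin shift $b(t)\mapsto b(t)+\gamma q\min(t,j)$. The shifted total mass is at most $M^+$, so

$$
\mathbf E\big[M(A_j)|M|^{-s-1}\big]\ge e^{(\gamma^2q-\gamma^2q^2/2-\kappa)j}\;\mathbf E\,\xi_j,\qquad
\xi_j=\frac{e^{\kappa j-\gamma qb(j)}M(A_j)}{(M^+)^{s+1}}.
$$

We have $b(t)=o(t)$. With (14) and the Borel–Cantelli lemma, this gives $\liminf j^{-1}\log\xi_j\ge0$ a.e. Fatou's lemma then gives $\mathbf E\,\xi_j\ge e^{-o(j)}$. Therefore

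$$
\frac{m_{g_P}(A_j)}{\int_{A_j}g_P}\ \ge\ \exp\Big(\frac{\gamma^2}2q(1-q)\,j-o(j)\Big)\longrightarrow\infty .
$$

Suppose now that $q=0$, and put $H_t=b(t)/\sqrt t$. By (W1) we may integrate by parts in $b$ in the direction $\min(\cdot,t)/\sqrt t$. For $\chi\in C_c^\infty(\mathbb R)$ this gives

$$
\big\langle\chi'(H_t)-H_t\chi(H_t)\big\rangle_{g_P}=\frac{s\gamma}{\sqrt t}\Big\langle\chi(H_t)\int\min(t_k,t)\,d\hat M\Big\rangle_{g_P}. \tag{27}
$$

The law of $b$ under $\langle\cdot\rangle_{g_P}$ is absolutely continuous with respect to $\mathcal W$. By (W2), the laws of $H_t$ are therefore tight as $t\to\infty$, and their limit points are carried by $(-\infty,0]$.

If $m_{g_P}=g_P$, then (15) makes the right side of (27) $O(t^{-1/2}\log t)$. Every limit point would then satisfy $E[\chi'(H)-H\chi(H)]=0$ for all $\chi$, and would be the standard normal law. This contradiction completes the proof of (C).

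Statement (C) concerns the pointwise identity (2). It does not contradict the paired identity of [4], which sees only the holomorphic projection of $\langle T\rangle$. A formal count also indicates why the one-loop checks succeed. For the interaction $e^\phi$ the product $s\delta$ is independent of $h$, and formally $m_{g_P}/g_P=1+O(h)$. The right side of (11) would then first appear at two loops.

**8.** We conclude with the $d=1$ barrier. Following [1], write $\gamma=Q(1-q)$, so that for $q>0$ the interaction has the charge of a point of index $1/q$. Then

$$
\delta=\frac{(25-d)q^2-(1-d)}{24}.
$$

By (5) and (9), $Z_g$ is independent of $g$ if and only if $\delta=0$, that is,

$$
q^2=\frac{1-d}{25-d}.
$$

This is Matone's relation, equivalent to the David–Distler–Kawai condition [17]. In the range (3) it can be solved exactly when $d<1$. There (B) recovers the first Ward identity of [9] and extends it to punctures.

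For $1<d<25$ we have $\delta\ge(d-1)/24>0$, so the background cannot be removed. Nevertheless (2) holds, and (A) fixes the background uniquely. The proof applies to all real $q$. The integrality of $1/q$, which leads in [1] to the minimal series, is thus an additional geometric condition that the Ward identity does not impose.

Like the Poincaré metric, $g_*$ depends on all the marked points, and we do not claim a local conformal field theory when $\delta>0$. We have not treated several insertions of $T$, the endpoint $\gamma=2$, the smoothness of $g_*$, or its expected convergence to $g_P$ as $h\to0$ for the interaction $e^\phi$.
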